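\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\tto}{\rightrightarrows}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hor}{\operatorname{hor}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Curv}{\mathrm{K}}
\newcommand{\mc}{\mathfrak{mc}}
\newcommand{\an}{\mathfrak{an}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Wbas}{W^\bullet(A,D)_{\omega\text{-}\mathrm{bas}}}

\begin{document}

\title[A short proof of the Chern-Weil theorem for groupoids]{A short proof of the Chern-Weil theorem for Lie groupoids with Cartan connections}
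\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Chern-Weil theorem of Accornero, de Melo and Struchiner for a Lie groupoid $\Sigma$ with a Cartan connection $\omega$. We work in trivializations in which the local connection form vanishes at a point, where the necessary information about curvature follows from a computation at the units of $\Sigma$. The argument shows that an element of the Weil algebra is $\omega$-basic exactly when it yields a basic form on every principal $(\Sigma,\omega)$-bundle, so that such elements automatically form a subcomplex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A connection on a principal $G$-bundle maps the Weil algebra of $\mathfrak g$ to the forms on the total space, and the images of basic elements descend to the base. Accornero, de Melo and Struchiner \cite{AMS} recently carried this construction over to principal bundles whose structure object is a Lie groupoid $\Sigma\tto M$. The purpose of this paper is to give a simpler proof of their result.

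To speak of equivariant connections on a principal $\Sigma$-bundle $P$, one needs $\Sigma$ to act on $TP$ and on its Lie algebroid $A$. Both actions are supplied by a \textbf{Cartan connection} $\omega\in\Omega^1(\Sigma,t^*A)$, which also induces a linear connection $D$ on $A$. The new feature, compared with Lie groups, is that $\omega$ has a curvature of its own. The curvature of a principal connection is equivariant only up to a term involving it, and the same term enters the definition of the $\omega$-basic elements of the Weil algebra $W^\bullet(A,D)$. It is then not evident that these elements are preserved by the differential, especially when the source fibres are disconnected and invariance cannot be tested infinitesimally.

\subsection*{The main results}
We prove both main theorems of \cite{AMS} (there, Theorem 5.9, and Theorem 5.18 with Propositions 5.17 and 5.22). All definitions are recalled below. Let $\pi:P\to X$ be a principal $\Sigma$-bundle with momentum map $\mu:P\to M$, and let $\rho$ be the anchor of $A$.

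\begin{theorem*}[Theorem~\ref{thm:chain} and Corollary~\ref{cor:flat}]
Let $D$ be any linear connection on $A$ and $\theta$ any connection on $P$. Pullback along $\Theta=(d\mu-\rho\circ\theta,\theta):TP\to TM\oplus A$ extends uniquely to a map of differential graded algebras
\[
\kappa^\theta:(W^\bullet(A,D),d_W)\longrightarrow(\Omega^\bullet(P),d).
\]
Suppose that $D$ comes from a Cartan connection $\omega$ and that $\theta$ is a principal $(\Sigma,\omega)$-connection. Then $\theta$ is flat if and only if $\kappa^\theta$ kills the differential ideal generated by $\Gamma(S^1A^*)$.
\end{theorem*}

\begin{theorem*}[Theorem~\ref{thm:CW}]
Let $\omega$ be a Cartan connection on $\Sigma$, inducing $D$. The $\omega$-basic elements form a differential graded subalgebra of $W^\bullet(A,D)$. For every principal $(\Sigma,\omega)$-connection $\theta$ on $P$, the map $\kappa^\theta$ restricts to a map of differential graded algebras $\Wbas\to\Omega^\bullet(X)$, and the resulting map
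\[
\kappa^{\mathrm{CW}}:H^\bullet\bigl(\Wbas\bigr)\longrightarrow H^\bullet_{\mathrm{dR}}(X)
\]
is the same for all $\theta$.
\end{theorem*}

No flatness, properness or connectedness is assumed. The second theorem rests on one formula. Choose a local section $\sigma$ of $P$ such that $\eta=\sigma^*\theta$ vanishes at a given point $x$. For horizontal elements $\chi$ of the Weil algebra, Proposition~\ref{prop:formula} says that
\[
\kappa^\theta_{g\sigma(x)}(\chi)=\pi^*\kappa^\eta_x(g^\sharp\chi),
\]
where $g^\sharp$ is the substitution that defines $\omega$-invariance. Hence $\omega$-basic elements descend. Applied to one sufficiently generic $\eta$ at each point of $M$, the same formula gives the converse: an element that descends on every bundle is $\omega$-basic (Theorem~\ref{thm:basic}). The property of descending on every bundle is plainly preserved by $d_W$.

\subsection*{Related work}
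As far as we know, the proof in \cite{AMS} is the only earlier one in this generality. It verifies the chain map property on all generators, using the almost Lie algebroid $TM\bowtie A$ and the two curvatures of $D$. It obtains the horizontality of the Maurer-Cartan expression from \cite{Cattafi,AccCr}, and the cocycle identity and the linearization of the curvature of $\omega$ from \cite{Salazar}. For the subcomplex property it develops a Cartan calculus on $W^\bullet(A,D)$ and an action of local bisections. Of these ingredients we need only horizontality, which is proved directly in Lemma~\ref{lem:horizontal}.

Several ideas below are borrowed. That a graded map out of a Chevalley-Eilenberg algebra extends, through its field strength, to a chain map out of the Weil algebra goes back to H.~Cartan for Lie algebras. For Lie algebroids and $Q$-manifolds it is in the work of Bojowald, Kotov and Strobl; see \cite{BKS} and \cite[Proposition 3.3]{KSQ}. Theorem~\ref{thm:chain} is this principle in the presentation of the Weil algebra due to Arias Abad and Crainic \cite{AbCr}, and the local freeness behind it is noted in \cite[Remark 4.6]{AMS}. The paper \cite{KSQ} also constructs characteristic classes, from forms that are basic in an infinitesimal sense. Proposition~\ref{prop:formula} is a pointwise version of the transformation law for field strengths. This law appears infinitesimally in \cite{MS,KSYMH} and globally in \cite[Lemma 5.20]{AMS}; see \cite{FJKS} for a treatment of such connections by cocycles.

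Regarding the Weil algebra as an algebra of forms attached to all connections at once is the viewpoint of Freed and Hopkins \cite{FH}, who prove stronger universality theorems for Lie groups and their actions. The proof of \cite[Proposition 5.17]{AMS} already extracts information from one bundle, namely $\Sigma$ itself. Making a connection form vanish at a point, testing on sums of forms $b\,dc$, and the final homotopy argument are classical devices. Our contribution is to combine them into the short route of Subsections~\ref{subs:adapted} and~\ref{subs:basic}.

\subsection*{Structure of the paper}
Only the basic language of Lie groupoids and algebroids is presupposed, and no result of the papers just cited is used in the proofs. Section~\ref{sec:bundles} recalls Cartan connections and principal connections, and Section~\ref{sec:weil} the Weil algebra. The theorems are proved in Section~\ref{sec:construction}. Section~\ref{sec:examples} illustrates the argument in two cases.

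\section{Cartan connections and principal bundles}\label{sec:bundles}

Let $\Sigma\tto M$ have source $s$, target $t$, multiplication $m$ and unit map $u$. Its Lie algebroid is $A=\ker(ds)|_M$, with anchor $\rho=dt|_A$ and with the bracket of the right invariant vector fields $\epsilon^R$, $\epsilon\in\Gamma(A)$. The arrow space and the total spaces of bundles need not be Hausdorff.

\subsection{Connections}
A \textbf{principal $\Sigma$-bundle} consists of a left action $m_P:\Sigma\times_MP\to P$ along a map $\mu:P\to M$ and an invariant surjective submersion $\pi:P\to X$, such that $(g,p)\mapsto(gp,p)$ is a diffeomorphism onto $P\times_XP$. The infinitesimal action $a_P(\epsilon)=dm_P(\epsilon,0)$ identifies $\mu^*A$ with the vertical bundle $\ker(d\pi)$. A \textbf{connection} on $P$ is a form $\theta\in\Omega^1(P,\mu^*A)$ with $\theta\circ a_P=\id$. It is \textbf{flat} if $\ker(\theta)$ is involutive.

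The groupoid is itself a principal bundle, with $\mu=t$, $\pi=s$ and $a_\Sigma$ given by right translation.

\begin{definition}
A \textbf{Cartan connection} is a connection $\omega$ on the principal bundle $\Sigma$ whose kernel is a subgroupoid of $T\Sigma\tto TM$.
\end{definition}

In particular $u^*\omega=0$. Write $\hor_g:T_{s(g)}M\to\ker(\omega_g)$ for the inverse of $ds$. The \textbf{induced connection} $D$ on $A$ (see \cite{CSS}) and the \textbf{curvature} $\Curv_g:\Lambda^2T_{s(g)}M\to A_{t(g)}$ of $\omega$ are defined, for vector fields $V,V'$ on $M$, by
\begin{equation}\label{eq:DK}
D_V\epsilon=\omega([\hor V,\epsilon^R])|_M,\qquad
\Curv_g(V,V')=-\omega_g([\hor V,\hor V']).
\end{equation}

An arrow $g$ acts on $v\in T_{s(g)}M$, and on $w\in T_pP$ with $\mu(p)=s(g)$, by
\[
g\cdot v=dt(\hor_gv),\qquad g\cdot w=dm_P\bigl(\hor_g(d\mu\,w),w\bigr).
\]
These are actions, because the subgroupoid condition says that $\hor$ equals $du$ at units and that $\hor_{gh}v=dm(\hor_g(h\cdot v),\hor_hv)$. Taking $P=\Sigma$, we put
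\[
\Ad_g\epsilon=dR_{g^{-1}}(g\cdot\epsilon)=\omega(g\cdot\epsilon)\in A_{t(g)},\qquad \epsilon\in A_{s(g)}\subset T\Sigma .
\]

\begin{definition}
A connection $\theta$ on $P$ is a \textbf{principal $(\Sigma,\omega)$-connection} if $\theta(g\cdot w)=\Ad_g\theta(w)$ whenever $g\cdot w$ is defined. The pair $(P,\theta)$ is then a \textbf{principal $(\Sigma,\omega)$-bundle}.
\end{definition}

The form $\omega$ is a principal connection on $\Sigma$. Indeed, for $w\in\ker(\omega)$ both sides vanish, and for $w=dR_h\epsilon$ associativity gives $g\cdot w=dR_h(g\cdot\epsilon)$, so both sides equal $\Ad_g\epsilon$. Taking $w=h\cdot\epsilon$ now shows that $\Ad_{gh}=\Ad_g\Ad_h$.

\subsection{Local connection forms}
A map $f:U\to M$ defines the trivial bundle $P_f=\{(g,y)\in\Sigma\times U: s(g)=f(y)\}$ over $U$. We denote its two projections by $\gamma$ and $\pi$. Its momentum map is $t\circ\gamma$, and it has the section $\sigma(y)=(1_{f(y)},y)$. A local section $\sigma:U\to P$ of an arbitrary bundle identifies $P_{\mu\circ\sigma}$ with $P|_U$, by $(g,y)\mapsto g\sigma(y)$. The following description is as for Lie groups; compare \cite[Proposition 3.21]{AMS}.

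\begin{lemma}\label{lem:local}
The principal $(\Sigma,\omega)$-connections on $P_f$ are the forms
\[
\theta=\gamma^*\omega+\Ad_\gamma\pi^*\eta,\qquad \eta\in\Omega^1(U,f^*A),
\]
and $\eta$ is recovered as $\sigma^*\theta$.
\end{lemma}

\begin{proof}
Since $\gamma$ is equivariant, $\gamma^*\omega$ is a principal connection. So $\theta$ is one if and only if $\zeta=\theta-\gamma^*\omega$ is equivariant and kills vertical vectors. Every form $\Ad_\gamma\pi^*\eta$ has these properties, as $d\pi(g\cdot w)=d\pi(w)$. Conversely, suppose that $\zeta$ has them. A vector $w$ at $(g,y)$ differs from $g\cdot d\sigma(d\pi\,w)$ by a vertical vector, so $\zeta(w)=\Ad_g(\sigma^*\zeta)(d\pi\,w)$. Finally $\sigma^*\gamma^*\omega=f^*u^*\omega=0$.
\end{proof}

\section{The Weil algebra and its $\omega$-basic elements}\label{sec:weil}

\subsection{The differential}
Let $D$ be any linear connection on $A$; we use the same letter for its dual and its pullbacks. The \textbf{Weil algebra} $W^\bullet(A,D)$ is the algebra of sections of
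\[
\WW=\Lambda^\bullet(TM\oplus A)^*\otimes S^\bullet A^*,
\]
with $S^1A^*$ in degree two. For $\alpha\in A^*$ we write $\alpha$ for the copy in degree one and $\iota\alpha$ for the copy in degree two. On $\phi\in C^\infty(M)$ and $\alpha\in\Gamma(A^*)$ the differential is
\begin{equation}\label{eq:dW}
d_W\phi=d\phi+d\phi\circ\rho,\qquad d_W\alpha=\iota\alpha+D\alpha+d_{\mathrm{CE}}\alpha .
\end{equation}
Here the last two terms are the two-forms on $TM\oplus A$ given by
\begin{align*}
D\alpha\bigl((v,\epsilon),(v',\epsilon')\bigr)&=(D_v\alpha)(\epsilon')-(D_{v'}\alpha)(\epsilon),\\
d_{\mathrm{CE}}\alpha\bigl((v,\epsilon),(v',\epsilon')\bigr)&=\rho(\epsilon)\bigl(\alpha(\epsilon')\bigr)-\rho(\epsilon')\bigl(\alpha(\epsilon)\bigr)-\alpha([\epsilon,\epsilon']).
\end{align*}
The values of $d_W$ on $\Omega^1(M)$ and $\Gamma(S^1A^*)$ are listed in \cite[\S4.2]{AMS}. They are forced by \eqref{eq:dW}, as we now check, and we will never need them.

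\begin{lemma}\label{lem:free}
Exactly one degree one derivation $d_W$ with $d_W^2=0$ satisfies \eqref{eq:dW}. Locally on $M$, the algebra $W^\bullet(A,D)$ is generated by the elements $\phi$, $\alpha$, $d_W\phi$ and $d_W\alpha$.
\end{lemma}

\begin{proof}
Take local coordinates $z^i$ and a local frame $\alpha^j$ of $A^*$, and let $\xi^i$ and $\psi^j$ be the corresponding right hand sides in \eqref{eq:dW}. Then $\xi^i-dz^i$ is linear in the $\alpha^k$, and $\psi^j-\iota\alpha^j$ is quadratic in the $dz^i$ and $\alpha^k$. Hence $\alpha^j,\xi^i,\psi^j$ are free graded commutative generators over the functions. The derivation
\[
\phi\mapsto\sum_i\frac{\partial\phi}{\partial z^i}\,\xi^i,\qquad \alpha^j\mapsto\psi^j,\qquad \xi^i\mapsto0,\qquad\psi^j\mapsto0
\]
is the only candidate. It squares to zero, and it satisfies \eqref{eq:dW} by the Leibniz rules for $D$ and $d_{\mathrm{CE}}$. By uniqueness, these local derivations glue.
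\end{proof}

\subsection{The $\omega$-basic elements}
Now let $D$ be induced by a Cartan connection $\omega$. Elements of the subbundle $\HH=\Lambda^\bullet T^*M\otimes S^\bullet A^*\subset\WW$ are called \textbf{horizontal}. Each arrow $g$ defines a map of graded algebras $g^\sharp:\HH_{t(g)}\to\HH_{s(g)}$ by
\begin{equation}\label{eq:sharp}
(g^\sharp\beta)(v)=\beta(g\cdot v),\qquad g^\sharp(\iota\alpha)=\iota(\alpha\circ\Ad_g)+\alpha\circ\Curv_g,
\end{equation}
for $\beta\in T^*_{t(g)}M$ and $\alpha\in A^*_{t(g)}$. If $g$ is a unit then $g^\sharp=\id$, because the unit section is an integral manifold of $\ker(\omega)$.

\begin{definition}\label{def:basic}
The algebra $\Wbas$ of \textbf{$\omega$-basic elements} consists of the sections $\chi$ of $\HH$ such that $g^\sharp\chi_{t(g)}=\chi_{s(g)}$ for all $g\in\Sigma$.
\end{definition}

This is the definition in \cite[Example 5.16]{AMS}, where $g^\sharp$ is written as the action of $g^{-1}$. We will not need to know that the maps $g^\sharp$ are compatible with products of arrows.

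\section{The Chern-Weil construction}\label{sec:construction}

\subsection{The map $\kappa^\theta$}
In this subsection $D$ is arbitrary, $f:Y\to M$ is any smooth map, and $\theta\in\Omega^1(Y,f^*A)$ is any form. Define $\an_\theta\in\Omega^1(Y,f^*TM)$ and the \textbf{Maurer-Cartan expression} $\mc_\theta\in\Omega^2(Y,f^*A)$ by
\begin{align}
\an_\theta&=df-\rho\circ\theta,\notag\\
\mc_\theta(V,V')&=D_V(\theta V')-D_{V'}(\theta V)-\theta([V,V'])+\{\theta V,\theta V'\},\label{eq:mc}
\end{align}
where $\{\ ,\ \}$ is the tensor $\{\epsilon,\epsilon'\}=[\epsilon,\epsilon']-D_{\rho\epsilon}\epsilon'+D_{\rho\epsilon'}\epsilon$. For $y\in Y$, let $\kappa^\theta_y:\WW_{f(y)}\to\Lambda^\bullet T_y^*Y$ be the algebra map with
\[
\beta\mapsto\beta\circ\an_\theta,\qquad \alpha\mapsto\alpha\circ\theta,\qquad \iota\alpha\mapsto\alpha\circ\mc_\theta
\qquad(\beta\in T^*M,\ \alpha\in A^*).
\]
On sections this gives an algebra map $\kappa^\theta:W^\bullet(A,D)\to\Omega^\bullet(Y)$, which extends pullback along $\Theta=(\an_\theta,\theta)$ and is denoted $\kappa^\Theta$ in \cite{AMS}. The forms $\an_\theta$ and $\mc_\theta$ commute with pullback along any map $F:Y'\to Y$, so
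\begin{equation}\label{eq:natural}
\kappa^{F^*\theta}=F^*\circ\kappa^\theta .
\end{equation}

\begin{theorem}\label{thm:chain}
One has $\kappa^\theta\circ d_W=d\circ\kappa^\theta$, and $\kappa^\theta$ is the only map of differential graded algebras extending pullback along $\Theta$.
\end{theorem}

\begin{proof}
The claim is local on $M$, and the elements $\chi$ with $\kappa^\theta d_W\chi=d\kappa^\theta\chi$ form a subalgebra. If $\chi$ belongs to it then so does $d_W\chi$, for which both sides are zero. By Lemma~\ref{lem:free}, which also gives uniqueness, it suffices to treat $\phi$ and $\alpha$.

Since $\an_\theta+\rho\circ\theta=df$, we have $\kappa^\theta(d_W\phi)=d\phi\circ df=d\kappa^\theta(\phi)$. Next, by the definition of $\{\ ,\ \}$,
\[
d_{\mathrm{CE}}\alpha(\epsilon,\epsilon')=(D_{\rho\epsilon}\alpha)(\epsilon')-(D_{\rho\epsilon'}\alpha)(\epsilon)-\alpha(\{\epsilon,\epsilon'\}).
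\]
Using $\an_\theta+\rho\circ\theta=df$ once more, we find
\begin{align*}
\kappa^\theta(d_W\alpha)(V,V')={}&(D_{df(V)}\alpha)(\theta V')-(D_{df(V')}\alpha)(\theta V)\\
&+\alpha\bigl(\mc_\theta(V,V')-\{\theta V,\theta V'\}\bigr).
\end{align*}
By \eqref{eq:mc} and the Leibniz rule, this is $d(\alpha\circ\theta)(V,V')$.
\end{proof}

\subsection{Adapted sections and curvature}\label{subs:adapted}
From here on $\omega$ is a Cartan connection, $D$ is induced by it, and $(P,\theta)$ is a principal $(\Sigma,\omega)$-bundle over $X$.

A local section $\sigma:U\to P$ is \textbf{adapted at $x\in U$} if $\eta=\sigma^*\theta$ vanishes at $x$. Every $p\in P$ is the value at $x=\pi(p)$ of such a section: choose $\sigma$ tangent to $\ker(\theta_p)$. Given $\sigma$, we put $f=\mu\circ\sigma$ and identify $P|_U$ with $P_f$.

\begin{lemma}\label{lem:fibre}
If $\sigma$ is adapted at $x$, then at every point $g\sigma(x)$ of the fibre over $x$,
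\begin{equation}\label{eq:fibre}
\an_\theta=\gamma^*\an_\omega,\qquad \mc_\theta=\gamma^*\mc_\omega+\Ad_g\pi^*\mc_\eta .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, $\theta=\gamma^*\omega+\zeta$, where $\zeta=\Ad_\gamma\pi^*\eta$ vanishes on the whole tangent space at $g\sigma(x)$. This gives the first identity.

In a local frame of $A$, the components of the Maurer-Cartan expression of an $A$-valued form $\vartheta$ are the $d\vartheta^j$ plus terms that are pointwise linear or quadratic in $\vartheta$. The forms $\theta$ and $\gamma^*\omega$ cover the same map $\mu$ and agree at $g\sigma(x)$, so at that point $\mc_\theta^j=\gamma^*\mc_\omega^j+d\zeta^j$. Likewise $\mc^k_\eta=d\eta^k$ at $x$. If $(G^j_k)$ is the matrix of $\Ad_\gamma$ in frames near $s(g)$ and $t(g)$, then $\zeta^j=\sum_kG^j_k\,\pi^*\eta^k$. As $\eta_x=0$, at $g\sigma(x)$ we get $d\zeta^j=\sum_kG^j_k\,\pi^*d\eta^k$, which is the second identity.
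\end{proof}

\begin{lemma}\label{lem:horizontal}
The form $\mc_\theta$ vanishes as soon as one of its arguments is vertical. For vector fields $V,V'$ tangent to $\ker(\theta)$ one has $\mc_\theta(V,V')=-\theta([V,V'])$.
\end{lemma}

\begin{proof}
The second assertion is immediate from \eqref{eq:mc}. For the first, we check that $\mc_\omega$ vanishes at the units, where $T\Sigma=du(TM)\oplus A$. On two vectors in $du(TM)$ this holds because $u^*\mc_\omega=\mc_{u^*\omega}=0$. In the other two cases, since $\omega(\epsilon^R)=t^*\epsilon$, at the units we have
\begin{align*}
\mc_\omega(\hor V,\epsilon^R)&=D_V\epsilon-\omega([\hor V,\epsilon^R])=0,\\
\mc_\omega(\epsilon^R,\epsilon'^R)&=D_{\rho\epsilon}\epsilon'-D_{\rho\epsilon'}\epsilon-[\epsilon,\epsilon']+\{\epsilon,\epsilon'\}=0,
\end{align*}
by the definitions of $D$ and of $\{\ ,\ \}$ respectively.

Now write any $p\in P$ as $\sigma(x)$, with $\sigma$ adapted at $x$. Then $\gamma(p)$ is a unit, so \eqref{eq:fibre} reads $\mc_\theta=\pi^*\mc_\eta$ at $p$.
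\end{proof}

\begin{corollary}\label{cor:flat}
The connection $\theta$ is flat if and only if $\ker(\kappa^\theta)$ contains the differential ideal generated by $\Gamma(S^1A^*)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:chain} the kernel is a differential ideal. It contains $\Gamma(S^1A^*)$ exactly when $\mc_\theta=0$, and by Lemma~\ref{lem:horizontal} this means that $\ker(\theta)$ is involutive.
\end{proof}

\begin{proposition}\label{prop:formula}
Let $\sigma$ be adapted at $x$ and $\eta=\sigma^*\theta$. For every arrow $g$ with source $f(x)$ and every $\chi\in\HH_{t(g)}$,
\begin{equation}\label{eq:formula}
\kappa^\theta_{g\sigma(x)}(\chi)=\pi^*\kappa^\eta_x(g^\sharp\chi).
\end{equation}
\end{proposition}

\begin{proof}
The component of $w\in T_g\Sigma$ in $\ker(\omega)$ is $w-dR_g\,\omega(w)=\hor_g(ds\,w)$. Applying $dt$ to it, and Lemma~\ref{lem:horizontal} to the bundle $(\Sigma,\omega)$, we obtain
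\[
\an_\omega(w)=g\cdot ds(w),\qquad \mc_\omega(w,w')=\Curv_g(ds\,w,ds\,w').
\]
Moreover $s\circ\gamma=f\circ\pi$, and $df=\an_\eta$ at $x$. So \eqref{eq:fibre} becomes
\[
\an_\theta=\pi^*(g\cdot\an_\eta),\qquad
\mc_\theta=\pi^*\bigl(\Ad_g\mc_\eta+\Curv_g\circ\Lambda^2\an_\eta\bigr).
\]
In view of \eqref{eq:sharp}, this is \eqref{eq:formula} for the generators $\beta$ and $\iota\alpha$. Both sides of \eqref{eq:formula} are algebra maps in $\chi$.
\end{proof}

\subsection{A characterization of the $\omega$-basic elements}\label{subs:basic}

\begin{theorem}\label{thm:basic}
An element $\chi\in W^\bullet(A,D)$ is $\omega$-basic if and only if $\kappa^\theta(\chi)\in\pi^*\Omega^\bullet(X)$ for every principal $(\Sigma,\omega)$-bundle $(P,\theta)$ over every manifold $X$.
\end{theorem}

\begin{proof}
Let $\chi$ be $\omega$-basic. Given $x\in X$, choose a section adapted at $x$ and put $\lambda_x=\kappa^\eta_x(\chi_{f(x)})\in\Lambda^\bullet T^*_xX$. By \eqref{eq:formula}, $\kappa^\theta(\chi)=\pi^*\lambda_x$ at every point of the fibre over $x$. The form $\lambda$ so defined is smooth, because it is the pullback of $\kappa^\theta(\chi)$ along any local section.

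Conversely, suppose that $\chi$ descends on every bundle, and let $N$ bound its degree. Fix $o\in M$ and a neighbourhood $O$ with coordinates $z^i$ and dual frames $e_j,\alpha^j$ of $A,A^*$, where $1\le j\le r$. Let $U=O\times\RR^{2rN}$, with coordinates $b^j_k,c^j_k$ ($1\le k\le N$) on the second factor. Let $f:U\to M$ be the projection, $x=(o,0)$, and
\[
\eta=\sum_{j,k}b^j_k\,dc^j_k\otimes e_j\in\Omega^1(U,f^*A).
\]
Since $\eta_x=0$, the map $\kappa^\eta_x$ sends $dz^i$ to $dz^i$ and $\iota\alpha^j$ to $\Omega_j=\sum_kdb^j_k\wedge dc^j_k$. The products $dz^I\wedge\Omega_1^{n_1}\wedge\dots\wedge\Omega_r^{n_r}$ with all $n_j\le N$ are nonzero, and no two of them share a monomial. Hence
\begin{equation}\label{eq:inj}
\kappa^\eta_x\ \text{is injective on $\HH_o$ in degrees at most $N$.}
\end{equation}
Let $\theta$ be the principal connection on $P_f$ that Lemma~\ref{lem:local} assigns to $\eta$. The canonical section $\sigma$ is adapted at $x$, and by hypothesis $\kappa^\theta(\chi)=\pi^*\lambda$ for some $\lambda\in\Omega^\bullet(U)$.

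Expand $\chi_o=\sum_J\alpha^J\chi_J$, where $J$ runs over increasing multi-indices and $\chi_J\in\HH_o$. At $\sigma(x)$, formula \eqref{eq:formula} gives
\[
\pi^*\lambda_x=\sum_J\theta^J\wedge\pi^*\kappa^\eta_x(\chi_J).
\]
The components $\theta^j$ form a basis of a complement to $\pi^*T_x^*U$ in the cotangent space. So $\kappa^\eta_x(\chi_J)=0$ for $J\neq\emptyset$, and $\chi_o\in\HH_o$ by \eqref{eq:inj}. As $o$ was arbitrary, $\chi$ is a section of $\HH$.

We may therefore apply \eqref{eq:formula} to $\chi$ at $g\sigma(x)$, for any arrow $g$ with source $o$, and also at $\sigma(x)$. This yields
\[
\kappa^\eta_x(g^\sharp\chi_{t(g)})=\lambda_x=\kappa^\eta_x(\chi_o),
\]
and $g^\sharp\chi_{t(g)}=\chi_o$ by \eqref{eq:inj}.
\end{proof}

\subsection{The Chern-Weil map}
We identify $\Omega^\bullet(X)$ with its image under the injective map $\pi^*$.

\begin{theorem}\label{thm:CW}
The algebra $\Wbas$ is preserved by $d_W$. For every principal $(\Sigma,\omega)$-bundle $(P,\theta)$ over $X$, the map $\kappa^\theta$ restricts to a map of differential graded algebras
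\[
\kappa^\theta:\bigl(\Wbas,d_W\bigr)\longrightarrow(\Omega^\bullet(X),d).
\]
The induced map $\kappa^{\mathrm{CW}}$ in cohomology is independent of $\theta$.
\end{theorem}

\begin{proof}
If $\kappa^\theta(\chi)=\pi^*\lambda$, then $\kappa^\theta(d_W\chi)=\pi^*d\lambda$ by Theorem~\ref{thm:chain}. Together with Theorem~\ref{thm:basic}, this proves the first two assertions.

Let $\theta_0,\theta_1$ be principal connections on $P$. On the bundle $P\times\RR\to X\times\RR$, with $\Sigma$ acting trivially on the coordinate $\tau\in\RR$, the form
\[
\hat\theta=(1-\tau)\,\pr_P^*\theta_0+\tau\,\pr_P^*\theta_1
\]
is a principal connection, because the defining conditions are affine and $\tau$ is invariant. By \eqref{eq:natural}, on $\omega$-basic elements we have $\kappa^{\theta_i}=j_i^*\circ\kappa^{\hat\theta}$ for $i=0,1$, where $j_i:X\to X\times\RR$ is the inclusion at $\tau=i$. The maps $j_0$ and $j_1$ are homotopic, so they agree in de Rham cohomology.
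\end{proof}

Every principal $\Sigma$-bundle has a principal connection, obtained by gluing the local connections $\gamma^*\omega$ with a partition of unity on $X$. Equivariant maps pull principal connections back to principal connections. Thus $\kappa^{\mathrm{CW}}$ is defined for every $P$, and by \eqref{eq:natural} it is compatible with pullbacks and isomorphisms of bundles.

\section{Examples}\label{sec:examples}

\subsection{Action groupoids}
Let $\Sigma=G\ltimes M$, with $\omega$ the pullback of the right invariant Maurer-Cartan form of $G$. Then $\Curv=0$, and Definition~\ref{def:basic} gives the Cartan model $(\Omega^\bullet(M)\otimes S^\bullet\mathfrak g^*)^G$. Theorem~\ref{thm:basic} describes it as the set of elements of $\Omega^\bullet(M)\otimes W^\bullet(\mathfrak g)$ that descend for every principal $G$-bundle with a connection and an equivariant map to $M$, in agreement with \cite{FH}.

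\subsection{Vector bundles}
Regard a vector bundle $E\to M$ as a bundle of abelian groups, so that $A=E$ with zero anchor and bracket. The vertical projection of a linear connection $\nabla$ is a Cartan connection. Here \eqref{eq:DK} gives $D=\nabla$ and $\Curv_e=R^\nabla(\cdot,\cdot)e$, so $e^\sharp$ fixes $T^*M$ and sends $\iota\alpha$ to $\iota\alpha+\alpha(R^\nabla e)$. On $P_f=f^*E$, viewing $\gamma$ as the tautological section of $\mu^*E$, we have
\[
\theta=\nabla\gamma+\pi^*\eta,\qquad \mc_\theta=(\mu^*R^\nabla)\gamma+\pi^*d_\nabla\eta .
\]
In this case Proposition~\ref{prop:formula} reduces to the identity $d_\nabla^2=R^\nabla$, which accounts for the curvature term in \eqref{eq:sharp}.

\end{document}
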